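# Spin susceptibility of spin-orbit coupled Fermi superfluids beyond mean field: the exact strong-coupling limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the strong-coupling spin-susceptibility tensor of the attractive Hubbard model with arbitrary time-reversal-symmetric spin-orbit coupling, without a mean-field approximation. The result comes with a rigorous error bound that is uniform in the system size, the filling and the spin-orbit strength, and that holds down to zero temperature. The cancellation between the paramagnetic and diamagnetic responses leaves a remainder of order $\lambda^2/U^3$, where $\lambda$ is the spin-orbit hopping and $U$ is the attraction. Its coefficient is a nearest-neighbor correlator of the pairs. In the ground state of a hypercubic lattice, mean-field theory underestimates this coefficient at every partial filling.

## I. Introduction

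Without spin-orbit coupling (SOC), a singlet superfluid has no uniform spin response in its ground state. Gor'kov and Rashba showed that SOC restores one [1]. The effect has since been studied in noncentrosymmetric superconductors [2,3] and in the BCS-BEC crossover of atomic gases [4,5]. Iskin [6] obtained the susceptibility tensor in closed form for an arbitrary SOC field, and found numerically that a diamagnetic interband term cancels the Van Vleck term as the pairs become molecules. These results, and their recent extensions to finite fields and general pairing states [7,8], are at the mean-field level.

Beyond that level, there are calculations of pairing fluctuations [9] and Monte Carlo data on finite lattices [10]. The rigorous results known to us assume that spin is conserved. They include the Kubo-Kishi bound [11] and Grover's recent proof of a volume-independent spin gap at strong attraction [12]. With SOC, the spin couples to the gapless motion of the pairs, so a large pair-breaking energy does not by itself bound the susceptibility.

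Here we determine the susceptibility of the full interacting lattice model on the BEC side. For a uniform field, we prove that

$$
\chi_{ij}\simeq\frac{32}{U^3V}\sum_b\left(\lambda_b^2\delta_{ij}-\lambda_b^i\lambda_b^j\right)\langle\Pi_b\rangle . \tag{1}
$$

The sum runs over the bonds of a lattice with $V$ sites, $\boldsymbol\lambda_b$ is the SOC vector of bond $b$, and $\Pi_b$ projects onto one pair shared symmetrically by its two sites. The precise statement, Eq. (22), also covers nonuniform fields. It assumes neither an order parameter nor a spectral gap. The strong-coupling limit of the formula in Ref. [6] amounts to evaluating $\langle\Pi_b\rangle$ in a product state, and we show that this misses a finite factor.

Section II introduces the model through the two-site problem. Section III contains the many-body proof, Sec. IV evaluates the result and compares it with mean-field theory, and Sec. V concludes.

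## II. Two-site problem

Consider a connected graph with $V$ sites, each having at most $z$ neighbors. Let $c_x=(c_{x\uparrow},c_{x\downarrow})^T$, $n_x=c_x^\dagger c_x$ and $a_x=c_{x\downarrow}c_{x\uparrow}$. The operators $E_x$, $P_x$ and $D_x$ project onto an empty, a singly occupied and a doubly occupied site. The Hamiltonian is $H=H_0+K$, with

$$
H_0=\frac U2\sum_xP_x,\qquad K=\sum_xv_xn_x-\sum_{b=(x,y)}\left(c_x^\dagger t_bc_y+\mathrm{H.c.}\right). \tag{2}
$$

Since $P_x=n_x-2n_{x\uparrow}n_{x\downarrow}$, this is the attractive Hubbard model, with the chemical potential included in the real numbers $v_x$.

The most general time-reversal-symmetric hopping is $t_b=t_b^0+\mathrm i\boldsymbol\lambda_b\cdot\boldsymbol\sigma$, with real coefficients. We call a matrix $q$ of this form a quaternion. Its norm obeys $|q|^2=\det q=\frac12\mathrm{tr}\,q^\dagger q$. We assume

$$
\kappa t\le|t_b|\le t,\qquad |v_x|\le t
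$$

for a fixed $\kappa>0$. This range of $v_x$ is much wider than the pair band, whose width is of order $zt^2/U$. Translation invariance is not required. Throughout, $C$, $c_0$ and the constants in $O(\cdot)$ depend only on $z$ and $\kappa$.

A Zeeman field adds $-hM$ to $H$. Here $M=\sum_xm_x$, $m_x=c_x^\dagger F_xc_x$, $F_x=\mathbf f_x\cdot\boldsymbol\sigma$ and $|\mathbf f_x|\le1$. Time reversal gives $\langle M\rangle=0$, so the zero-field susceptibility per site at inverse temperature $\beta$ is

$$
\chi=\frac1V\int_0^\beta du\,\langle M(u)M\rangle,\qquad M(u)=e^{uH}Me^{-uH}. \tag{3}
$$

The interaction commutes with $M$, so the torque $\mathcal T=\mathrm i[H,M]=\sum_b\mathcal T_b$ comes from the hopping alone:

$$
\mathcal T_b=c_x^\dagger\Gamma_bc_y+\mathrm{H.c.},\qquad \Gamma_b=\mathrm i(F_xt_b-t_bF_y). \tag{4}
$$

The matrix $\Gamma_b$ is a quaternion with $\mathrm{tr}\,\Gamma_bt_b^\dagger=0$. For a uniform field, $|\Gamma_b|=2|\mathbf f\times\boldsymbol\lambda_b|$.

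On one bond, define the projectors $Q_b=(1-P_x)(1-P_y)$ and

$$
\Pi_b=\tfrac12\left(D_xE_y+E_xD_y+a_x^\dagger a_y+a_y^\dagger a_x\right). \tag{5}
$$

For a quaternion $q$, let $J_q=c_x^\dagger qc_y$. Direct multiplication gives

$$
J_q^2=2|q|^2a_x^\dagger a_y,\qquad Q_b(J_q+J_q^\dagger)^2Q_b=4|q|^2\Pi_b. \tag{6}
$$

The range of $(J_q+J_q^\dagger)Q_b$ has both sites singly occupied, at an interaction energy $U$.

For one pair on an isolated bond with $v_x=v_y$, the ground state has $\Pi_b\simeq1$ at large $U$. Equation (6) then gives $\partial_u^2\langle M(u)M\rangle=\langle\mathcal T(u)\mathcal T\rangle\simeq4|\Gamma_b|^2e^{-Uu}$. Integrating, we find $V\chi\simeq8|\Gamma_b|^2/U^3$.

This suggests Eq. (1) but does not prove it. At higher orders in $t/U$, the operator $M$ acquires matrix elements between low-lying states of the pairs. Their energy denominators vanish as $V\to\infty$, and they have to be controlled nonperturbatively.

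## III. Lattice Fermi superfluids

We bound $\chi$ from above and from below. For the upper bound, time reversal fixes the sign of the long-ranged part of the spin correlator, and we show that the rest is short ranged. The lower bound is variational.

### A. A positive representation

Write $H=K+\gamma V-\gamma\sum_x(E_x+D_x)$ with $\gamma=U/2$, and expand $e^{-\beta H}$ in the last term, as in the Poisson representation of Ref. [13]. A configuration $\omega$ is a finite set of *resets*. Each reset has a site, a time in $[0,\beta)$ and a label $E$ or $D$. Time is periodic.

Let $w[O_1(\tau_1)\cdots O_p(\tau_p)]$ be the trace of the time-ordered product of the free evolution under $K$, the projectors specified by $\omega$, and the inserted operators. With $w=w[1]$ and $Z=\mathrm{Tr}\,e^{-\beta H}$,

$$
\int d\omega\,w[O_1\cdots O_p]=Z\langle O_1\cdots O_p\rangle. \tag{7}
$$

The positive measure $d\omega$ contains a factor $\gamma$ for each reset and an overall factor $e^{-\beta\gamma V}$. We write $\|f\|_1=Z^{-1}\int d\omega\,|f|$.

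Let $\hat A$ be the Fock-space operator that applies a one-body matrix $A$ to every particle. Suppose that all $2\times2$ blocks of $A$ are quaternions. Then its nonreal eigenvalues come in conjugate pairs and its real eigenvalues have even multiplicity. Hence $\mathrm{Tr}\,\hat A=\det(1+A)\ge0$ [14].

Call an operator *admissible* if it is a limit of positive multiples of such $\hat A$. Products of admissible operators are admissible and have nonnegative trace. The following operators are admissible:

- $e^{-\tau K}$, also with any terms of $K$ removed.
- $E_x$ and $D_x$, which are the $\zeta\to0$ limits of $E_x+\zeta P_x+\zeta^2D_x$ and $D_x+\zeta P_x+\zeta^2E_x$.
- $a_x^\dagger a_y$, which equals $D_xE_y$ times the exchange of the two sites.

Positivity also holds when $a_x$ and $a_y^\dagger$ are inserted at different times. To see this, add a site $0$ with no dynamics and insert $a_0^\dagger a_x$ and $a_y^\dagger a_0$ instead. The trace over site $0$ gives one. Thus, for space-time points $X$ and $Y$,

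$$
W(X,Y)\equiv w[a(X)a^\dagger(Y)]\ge0 .
$$

To divide by $w$, we temporarily use the $\zeta>0$ operators for the resets. Then $w$ is a polynomial in $\zeta$ that is positive at $\zeta=1$, so it is positive for all small $\zeta>0$. The pointwise inequalities (9), (10) and (16) below are derived in this setting. They combine into an inequality with no factor $1/w$, in which we let $\zeta\to0$ before integrating over $\omega$.

The averages $\langle\cdot\rangle_\omega=w[\cdot]/w$ obey Wick's theorem. The Green's function $G(X,Y)=\langle c(X)c^\dagger(Y)\rangle_\omega$ is built from products and inverses of quaternionic matrices, so it is a quaternion. Therefore

$$
W(X,Y)=w\det G(X,Y)=w\,|G(X,Y)|^2. \tag{8}
$$

Take bilinears $O=c^\dagger(X')Ac(X)$ and $O'=c^\dagger(Y)A'c(Y')$. Their connected average is

$$
\langle OO'\rangle_c\equiv\langle OO'\rangle_\omega-\langle O\rangle_\omega\langle O'\rangle_\omega=-\mathrm{tr}[AG(X,Y)A'G(Y',X')].
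$$

Equation (8) gives

$$
w\,|\langle OO'\rangle_c|\le2\|A\|\|A'\|\sqrt{W(X,Y)\,W(Y',X')}. \tag{9}
$$

This comparison with pair correlators is in the spirit of the QCD inequalities [15].

Since $\mathrm iF_x$ is a quaternion, $\langle M(\tau)\rangle_\omega$ is purely imaginary. The disconnected term $[\int d\tau\langle M(\tau)\rangle_\omega]^2$ is therefore nonpositive, and

$$
\iint d\tau\,d\tau'\,w[M(\tau)M(\tau')]\le w\int_0^\beta du\,\Phi(u), \tag{10}
$$

where $\Phi(u)=\int_0^\beta d\tau\,\langle M(\tau+u)M(\tau)\rangle_c$.

The resets commute with $M$, so $\Phi''(u)=\int d\tau\,\langle\mathcal T(\tau+u)\mathcal T(\tau)\rangle_c$ for $0<u<\beta$. Also $\Phi(u)=\Phi(\beta-u)$. Two integrations by parts yield

$$
\int_0^\beta du\,\Phi(u)=\beta\,\Phi(\beta/2)+\int_0^{\beta/2}du\,u^2\,\Phi''(u). \tag{11}
$$

### B. Short-distance estimates

From now on, $U/t$ is large and $\beta U\ge120\ln(U/t)$. We can then divide time into $L\ge20$ slabs of length $\delta$ such that

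$$
6\ln\frac Ut\le U\delta\le12\ln\frac Ut,\qquad \epsilon\equiv t\delta\ll1,\qquad e^{-\gamma\delta}\le\epsilon^3. \tag{12}
$$

A *cell* is a site during one slab, and it is *bare* if it contains no reset. A *link* is one bond term or one on-site term of $K$ during one slab. For a set $R$ of cells, $w_R$ denotes the weight with all links touching $R$ switched off. For $B\subset R$, the function $1_B(\omega)$ indicates that every cell of $B$ is bare.

Consider $p$ insertions. Each is either a bilinear $c^\dagger A_jc$ on one bond or site, or one of $E_x,P_x,D_x,a_x,a_x^\dagger$. For the latter we set $\|A_j\|=1$. Our basic estimate is

$$
\big\|1_B\,w_R[O_1\cdots O_p]\big\|_1\le C^{p+|R|}\,\epsilon^{3|B|}\prod_j\|A_j\|. \tag{13}
$$

To prove it, we first reduce to nonnegative weights. Any $A$ equals $A'+\mathrm iA''$ with quaternionic $A'$ and $A''$ of no larger norm. On two sites, $\widehat{1+sA'}$ is a polynomial of degree at most four in $s$, with linear coefficient $c^\dagger A'c$. Interpolation at five fixed values of $s$ therefore expresses a bilinear of unit norm as a bounded combination of bounded admissible operators. We also write $P_x=1-E_x-D_x$. The weight vanishes unless $a$ and $a^\dagger$ occur equally often, and in that case we pair them using auxiliary sites as above.

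Each resulting weight is nonnegative, so the absolute value can be dropped and $\omega$ integrated out. In slab $k$, let $R_k$ and $B_k$ be the sites whose cells lie in $R$ and $B$. The evolution in that slab is generated by a Hamiltonian $H_k$. It is obtained from $H$ by removing the terms of $K$ that touch $R_k$ and replacing $\gamma P_x$ by $\gamma$ on $B_k$.

The removed terms have norm at most $Ct|R_k|$. Each site of $B_k$ is decoupled and contributes $4e^{-\beta\gamma}$ to the trace, instead of at least $2$. Hence

$$
\mathrm{Tr}\,e^{-\beta H_k}\le\left(2e^{-\beta\gamma}\right)^{|B_k|}e^{C\beta t|R_k|}Z .
$$

We now apply the trace Hölder inequality, as is also done in Ref. [12]:

$$
\Big|\mathrm{Tr}\prod_jO_je^{-\tau_jH_j}\Big|\le\prod_j\|O_j\|\left(\mathrm{Tr}\,e^{-\beta H_j}\right)^{\tau_j/\beta},\qquad\sum_j\tau_j=\beta .
$$

Together with Eq. (12), this proves Eq. (13).

The full weight is recovered from $w_R$ by a Dyson expansion in the removed links. We call each inserted term of $-K$ a *hop*. By Eq. (13), each hop costs a factor $O(\epsilon)$ after its time integration. For bounded $|R|$ and $p$, the part with at least $m$ hops obeys

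$$
\big\|w^{(\ge m)}[O_1\cdots O_p]\big\|_1=O(\epsilon^m)\prod_j\|A_j\|. \tag{14}
$$

Two consequences are

$$
\begin{aligned}
\langle P_x\rangle&=O(\epsilon),\\
\langle\mathcal T_b(u)\mathcal T_{b'}\rangle&=4\delta_{bb'}|\Gamma_b|^2\langle\Pi_b\rangle e^{-Uu}+O\big(\epsilon|\Gamma_b||\Gamma_{b'}|\big),\quad 0\le u\le9\delta .
\end{aligned} \tag{15}
$$

To obtain them, let $R$ contain the cells of the sites involved, from one slab before the first insertion to one slab after the last. Replacing $w$ by $w_R$ costs $O(\epsilon)$. In $w_R$, a site that is singly occupied before the first insertion or after the last one must have a bare cell. This costs $O(\epsilon^3)$ and proves the first line.

For the second line, we may thus project these sites onto even occupation at both ends. After the $\omega$ integration they evolve with $H_0$. The result vanishes for $b\ne b'$, since some site then changes its parity. For $b=b'$ it is given by Eq. (6). Restoring the links in $\langle\Pi_b\rangle$ costs another $O(\epsilon)$.

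We also need to show that $\langle\mathcal T_b(\tau)\rangle_\omega$ is small in mean square. Define the quaternion $\mathcal G$ by $\langle c_x^\dagger Ac_y\rangle_\omega=\mathrm{tr}\,A\mathcal G$ at time $\tau$, and let $J=c_x^\dagger t_bc_y$. Since $\mathrm{tr}\,\Gamma_bt_b^\dagger=0$, we have $|\mathrm{tr}\,\Gamma_b\mathcal G|\le2|\Gamma_b||\mathcal G-\eta t_b^\dagger|$ for any real $\eta$. Treating the reverse direction in the same way gives

$$
\begin{aligned}
w\,|\langle\mathcal T_b\rangle_\omega|^2&\le8|\Gamma_b|^2(r_{xy}+r_{yx}),\\
r_{xy}&\equiv w\,|\mathcal G-\eta t_b^\dagger|^2=w[a_x^\dagger a_y]-\eta\,w[J]+\eta^2|t_b|^2w .
\end{aligned} \tag{16}
$$

We are free to choose $\eta$ as a function of $\omega$.

Let $R$ consist of the cells of $x$ and $y$ in the slab of $\tau$ and the two adjacent slabs. Let $\mathcal E$ be the event that no cell of $R$ is bare, and that the resets immediately before and after $\tau$ have labels $E,D$ on $x$ and $D,E$ on $y$. Let $I$ be the maximal interval around $\tau$ with no reset on either site, and let $\ell$ be its length.

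On $\mathcal E$, site $x$ gains two fermions and site $y$ loses two. The weights $w[a_x^\dagger a_y]$, $w[J]$ and $w$ therefore need at least zero, one and two hops, respectively. In the minimal terms, every hop is a $J$ inside $I$, and it can be moved to time $\tau$. By Eq. (6), these terms are

$$
W_0,\qquad 2\ell|t_b|^2W_0,\qquad \ell^2|t_b|^2W_0,
$$

where $W_0=w_R[a_x^\dagger a_y]$. Thus

$$
r_{xy}=W_0\left(1-\eta\ell|t_b|^2\right)^2+w^{(\ge1)}[a_x^\dagger a_y]-\eta\,w^{(\ge2)}[J]+\eta^2|t_b|^2w^{(\ge3)} . \tag{17}
$$

Choose $\eta=1/(\ell|t_b|^2)$ when $\mathcal E$ holds and $\ell\ge\ell_0\equiv\epsilon^{1/4}/U$. Otherwise choose $\eta=0$, for which Eq. (17) holds trivially. By Eq. (14) and $|t_b|\ge\kappa t$, the last three terms have norm $O(\epsilon\delta^2/\ell_0^2)$.

If no cell of $R$ is bare, then $W_0\ne0$ implies $\mathcal E$. The first term therefore survives in only two cases:

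- A cell is bare. This costs $O(\epsilon^3)$.
- There are resets on the bond in both $(\tau-\ell_0,\tau)$ and $(\tau,\tau+\ell_0)$. Bound the indicator by the number of such pairs of resets. Summing over a marked reset inserts $\gamma(E+D)$ integrated over its time, so Eq. (13) gives $O(U^2\ell_0^2)$.

Altogether,

$$
\|r_{xy}\|_1+\|r_{yx}\|_1=O\big(\epsilon^{1/2}U^2\delta^2\big). \tag{18}
$$

### C. Long-distance estimate

Call two cells adjacent if they are consecutive on one site, or if they lie on neighboring sites in one slab. Let $X,X'$ be equal-time points on the same or neighboring sites, and likewise $Y,Y'$. Let $d$ be the distance between the cells of $X$ and $Y$. We claim that

$$
\Big\|\sqrt{W(X,Y)\,W(Y',X')}\Big\|_1\le C\epsilon^{\max(d-3,0)/5}. \tag{19}
$$

Neither factor has to decay, since both describe the propagation of a pair. However, they move the pair in opposite directions within the *same* $\omega$. We exploit this with a two-copy argument related to disagreement percolation [16].

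Expand both factors in all hops and in the occupation-number basis. These series converge absolutely at finite $V$ and $\beta$. A term of the product is a pair of histories, with occupations $n^{(1)}$ and $n^{(2)}$. Call a cell *bad* if it is bare, contains one of the four marked points, or is touched by a hop in either history. Let $S$ be the connected component of bad cells that contains $X$. It also contains $X'$.

In a cell that is not bad, both occupations are constant and equal to the value fixed by a reset. Hence $n^{(1)}-n^{(2)}$ vanishes at all temporal boundaries of $S$, and its total change within $S$ is zero. A hop touching $S$ has both ends in $S$, so it does not contribute to this change. The insertions at $X$ and $X'$ contribute $-4$. It follows that every nonzero term has $Y,Y'\in S$, so $s\equiv|S|\ge d+1$.

Group the terms by the pattern $\pi=(S,B,\mathcal A_1,\mathcal A_2)$. Here $B$ is the set of bare cells in $S$, and $\mathcal A_j$ is the set of links touching $S$ that carry a hop in history $j$. Let $R$ be $S$ together with its adjacent cells.

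For a fixed pattern, history $j$ has at least one hop on each link of $\mathcal A_j$ and none on the other links touching $R$. It is unrestricted elsewhere. The two histories can therefore be summed independently:

$$
W(X,Y)\,W(Y',X')=\sum_\pi1_\pi(\omega)\,W_\pi^{(1)}W_\pi^{(2)} .
$$

The indicator $1_\pi\le1_B$ requires that the bare cells of $R$ be exactly $B$. Since $|R|\le Cs$, Eq. (13) gives

$$
\|1_BW_\pi^{(j)}\|_1\le C^s\epsilon^{|\mathcal A_j|+3|B|}.
$$

Every unmarked cell of $S$ is bare or is touched by a hop, so $|B|+2|\mathcal A_1|+2|\mathcal A_2|\ge s-4$. On a graph of bounded degree, there are at most $C^s$ patterns of size $s$.

We bound the square root of the sum by the sum of the square roots of the absolute values. The Cauchy-Schwarz inequality in $\omega$ then bounds the left side of Eq. (19) by

$$
\sum_\pi C^s\epsilon^{(|\mathcal A_1|+|\mathcal A_2|)/2+3|B|}\le\sum_{s\ge d+1}C^s\epsilon^{\max(s-4,0)/4}.
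$$

For small $\epsilon$, this proves Eq. (19).

### D. Upper and lower bounds

Insert Eq. (11) into Eq. (10), integrate over $\omega$ and divide by $\beta VZ$. The left side becomes $\chi$. Let

$$
\overline{\Gamma^2}=\frac1V\sum_b|\Gamma_b|^2,\qquad\chi_*=\frac8{U^3V}\sum_b|\Gamma_b|^2\langle\Pi_b\rangle .
$$

In the term $\beta\Phi(\beta/2)$, the two insertions are at least $L/2-1$ slabs apart. The number of sites at distance $d$ is at most $z^d$, so the spatial sum of Eq. (19) converges. By Eq. (9), this term contributes at most $C\beta\epsilon^{L/20}\le C\beta e^{-c_0\beta U}$.

The other term is a sum over pairs of bonds. Define $\rho=d(b,b')+u/\delta$, where $d(b,b')$ is the least distance between their ends. The cell distance is at least $\rho-1$.

For $\rho>9$, we use Eqs. (9) and (19), together with $2|\Gamma_b||\Gamma_{b'}|\le|\Gamma_b|^2+|\Gamma_{b'}|^2$. The contribution is at most

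$$
\frac CV\sum_{bb'}|\Gamma_b||\Gamma_{b'}|\int_{\rho>9}du\,u^2\epsilon^{(\rho-4)/5}\le C\epsilon\,\delta^3\,\overline{\Gamma^2}.
$$

For $\rho\le9$, we write

$$
w\langle\mathcal T_b\mathcal T_{b'}\rangle_c=w[\mathcal T_b\mathcal T_{b'}]-w\langle\mathcal T_b\rangle_\omega\langle\mathcal T_{b'}\rangle_\omega .
$$

By Eq. (15) and $\int_0^\infty u^2e^{-Uu}du=2/U^3$, the first part contributes at most $\chi_*+C\epsilon\delta^3\overline{\Gamma^2}$. By Eqs. (16) and (18), the second contributes at most $C\epsilon^{1/2}U^2\delta^5\overline{\Gamma^2}$. Using Eq. (12), we obtain

$$
\chi\le\chi_*+\frac{C\,\overline{\Gamma^2}}{U^3}\Big(\frac tU\Big)^{1/2}\ln^{11/2}\frac Ut+C\beta e^{-c_0\beta U}. \tag{20}
$$

For the lower bound, we use the Duhamel product $(A,B)=\int_0^\beta du\,\langle A(u)B\rangle$. It is symmetric and positive semidefinite on Hermitian operators [17]. With $\dot A=\mathrm i[H,A]$, it obeys

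$$
(\dot A,B)=-(A,\dot B)=\mathrm i\langle[B,A]\rangle .
$$

Define $\Xi=(\mathrm i/U)\sum_b[Q_b,\mathcal T_b]$. The squared norms of $M+\dot{\mathcal T}/U^2$ and $\mathcal T-\dot\Xi$ are nonnegative, so

$$
V\chi\ge\frac{2(\mathcal T,\mathcal T)}{U^2}-\frac{(\dot{\mathcal T},\dot{\mathcal T})}{U^4},\qquad(\mathcal T,\mathcal T)\ge2(\dot\Xi,\mathcal T)-(\dot\Xi,\dot\Xi). \tag{21}
$$

The three products that we need are equal-time averages of sums of local operators:

$$
(\dot\Xi,\mathcal T)=\mathrm i\langle[\mathcal T,\Xi]\rangle,\quad(\dot\Xi,\dot\Xi)=\langle[\Xi,[H,\Xi]]\rangle,\quad(\dot{\mathcal T},\dot{\mathcal T})=\langle[\mathcal T,[H,\mathcal T]]\rangle .
$$

The terms containing $K$ are smaller by a factor $t/U$. For each remaining term $O$, let $Q$ project the sites in its support onto even occupation. Equation (15) gives

$$
|\langle O-QOQ\rangle|\le2\|O\|\langle1-Q\rangle^{1/2}=O(\epsilon^{1/2})\|O\| .
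$$

Terms involving two different bonds have $QOQ=0$. Those on a single bond follow from Eq. (6). We find that $U(\dot\Xi,\mathcal T)$, $U(\dot\Xi,\dot\Xi)$ and $U^{-1}(\dot{\mathcal T},\dot{\mathcal T})$ all equal $V[U^3\chi_*+O(\epsilon^{1/2}\overline{\Gamma^2})]$. Equation (21) then gives $\chi\ge\chi_*-C\epsilon^{1/2}\overline{\Gamma^2}/U^3$.

Combining the two bounds and absorbing the logarithms proves our main result.

**Theorem.** *There are constants $C,c_0>0$, depending only on $z$ and $\kappa$, such that the model of Sec. II obeys*

$$
\left|\chi-\frac8{U^3V}\sum_b|\Gamma_b|^2\langle\Pi_b\rangle\right|\le\frac C{U^3V}\Big(\frac tU\Big)^{1/3}\sum_b|\Gamma_b|^2+C\beta e^{-c_0\beta U} \tag{22}
$$

*whenever $U\ge Ct$ and $\beta U\ge C\ln(U/t)$.*

For a uniform field, $|\Gamma_b|^2=4|\mathbf f\times\boldsymbol\lambda_b|^2$, and polarization in $\mathbf f$ gives Eq. (1). The bound is uniform in $V$ and $\beta$, so it survives the thermodynamic and zero-temperature limits in either order. At zero temperature the error is quadratic in the SOC, like the leading term, so the result applies to arbitrarily weak SOC. The allowed temperatures extend far above the scale $t^2/U$ of pair condensation.

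## IV. Analytical results

To evaluate Eq. (1), take a uniform field, zero temperature and density $n$. Suppose that every site has $z$ neighbors, with $|t_b|=t$, $|\boldsymbol\lambda_b|=\lambda$ and $v_x=v$. This includes the Weyl SOC on the cubic lattice, the Rashba SOC on the square lattice and the equal Rashba-Dresselhaus SOC on a chain.

Let $\bar\Pi$ be the bond average of $\langle\Pi_b\rangle$. Let $g(\nu)$ be the maximum of the same average over hard-core boson states, meaning states with no singly occupied site, at mean pair density $\nu$. Then

$$
g(n/2)-Ct/U\le\bar\Pi\le g(n/2). \tag{23}
$$

For the right inequality, replace each singly occupied site by an equal mixture of an empty and a doubly occupied site. This preserves the mean density and cannot lower $\bar\Pi$.

The left inequality follows from the standard strong-coupling transformation [18]. Let $K_b$ be the hopping term of bond $b$, let $\mathcal S=U^{-1}\sum_b[K_b,Q_b]$, and let $N=\sum_xn_x$. Taylor's formula and Eq. (6) give

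$$
e^{\mathcal S}He^{-\mathcal S}=vN-\frac{4t^2}U\sum_b\Pi_b+H_0+\sum_b(1-Q_b)K_b(1-Q_b)+\mathcal R+O\!\left(\frac{Vt^3}{U^2}\right).
$$

Here $\mathcal R$ is a sum of local terms $O$ of order $t^2/U$ with $QOQ=0$. Consequently, $\mathcal R\ge-C\sum_x(t^3/U^2+tP_x)$. The three terms following the $\Pi_b$ sum are thus bounded below by $-CVt^3/U^2$, and they have zero expectation in hard-core boson states. The transformation changes each $\Pi_b$ by $O(t/U)$. Comparing the ground-state energy with that of the rotated optimal boson state at the same density proves Eq. (23).

Combining Eqs. (22) and (23), we obtain

$$
\sum_i\chi_{ii}=\frac{32z\lambda^2}{U^3}\left[g(n/2)+O\big((t/U)^{1/3}\big)\right]. \tag{24}
$$

For the Rashba SOC on the square lattice, half of this is $\chi_{zz}$.

We next compare with mean-field theory. At zero temperature, the Van Vleck and diamagnetic terms of Ref. [6] add up to

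$$
\chi_{ij}^{\rm MF}=\frac1{2V}\sum_{\mathbf k,\,s=\pm}\frac{\xi_{s\mathbf k}+\Delta^2/\xi_{\mathbf k}}{s\,d_{\mathbf k}\sqrt{\xi_{s\mathbf k}^2+\Delta^2}}\left(\delta_{ij}-\frac{d_{\mathbf k}^id_{\mathbf k}^j}{d_{\mathbf k}^2}\right).
$$

Here $\Delta$ is the order parameter, $\xi_{\mathbf k}$ is the dispersion, $\mathbf d_{\mathbf k}$ is the SOC field and $\xi_{s\mathbf k}=\xi_{\mathbf k}+sd_{\mathbf k}$. The formula carries over to a hypercubic lattice, with $\mathbf d_{\mathbf k}=2\sum_\mu\boldsymbol\lambda_\mu\sin k_\mu$. Expanding in $d_{\mathbf k}$ gives

$$
\chi_{ij}^{\rm MF}\simeq\frac1V\sum_{\mathbf k}\frac{\Delta^2\left(d_{\mathbf k}^2\delta_{ij}-d_{\mathbf k}^id_{\mathbf k}^j\right)}{(\xi_{\mathbf k}^2+\Delta^2)^{5/2}} .
$$

At strong coupling, the gap and number equations give $\xi_{\mathbf k}^2+\Delta^2\simeq U^2/4$ and $\Delta^2\simeq\nu(1-\nu)U^2$, with $\nu=n/2$. This reproduces Eq. (1) with $\langle\Pi_b\rangle$ replaced by $2\nu(1-\nu)$. At fixed $0<\nu<1$ and $\lambda\neq0$, we therefore have

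$$
\lim_{U\to\infty}\frac{\sum_i\chi_{ii}}{\sum_i\chi_{ii}^{\rm MF}}=\frac{g(\nu)}{2\nu(1-\nu)}>1. \tag{25}
$$

To see that the inequality is strict, note that $2\nu(1-\nu)$ is the value of $\Pi_b$ in the product of the states $|\phi\rangle=(\sqrt{1-\nu}+\sqrt\nu\,a^\dagger)|0\rangle$. The orthogonal boson state $|\phi'\rangle$ has $\langle\phi'\phi'|\Pi_b|\phi\phi\rangle=-2\nu(1-\nu)$. On each bond of a maximal set of disjoint bonds, use $\cos\theta|\phi\phi\rangle-\sin\theta|\phi'\phi'\rangle$ instead of $|\phi\phi\rangle$. These bonds gain $4\nu(1-\nu)\theta$ to first order. The other bonds and the density change only at order $\theta^2$, and the density is restored by a shift of $\nu$ of that order. The gain per bond is bounded below independently of $V$.

On a bipartite lattice, a sublattice sign change maps $\Pi_b$ to $\frac14-\mathbf S_x\cdot\mathbf S_y$ for pseudospins $\frac12$. Thus $g$ is fixed by the energy of the Heisenberg antiferromagnet at a given magnetization. Known energies give the following half-filling values in the thermodynamic limit.

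| Lattice | Heisenberg energy per site | $g(1/2)$ | Ratio in Eq. (25) |
|---|---|---|---|
| Chain | $\frac14-\ln2$ (exact [19]) | $\ln2$ | $2\ln2\approx1.39$ |
| Square | $-0.6694$ (Monte Carlo [20]) | $0.585$ | $1.17$ |

The proof also locates the response in energy. Let $d\chi(\Omega)$ be the part of $\chi$ due to transitions of energy $\Omega$. The integral $\int(1-\Omega^2/U^2)^2d\chi(\Omega)$ is the squared Duhamel norm of $M+\dot{\mathcal T}/U^2$ divided by $V$. By Sec. III D, it is bounded by the error in Eq. (22), up to a constant. The leading response therefore comes entirely from pair breaking at $\Omega\simeq U$.

Finally, one bound holds at every coupling and temperature. For unit vectors $\mathbf f_x$ we have $m_x^2=P_x$, so

$$
H-hM=K+\frac U2\sum_x\left(m_x-\frac hU\right)^2-\frac{Vh^2}{2U}.
$$

In the Trotter formula, each squared term gives a Gaussian average of $e^{-\mathrm i\varphi h/U}e^{\mathrm i\varphi m_x}$. The operator $e^{\mathrm i\varphi m_x}$ is admissible, so the field only attaches phases to nonnegative weights. Hence $Z(h)\le Ze^{\beta Vh^2/2U}$, and $\chi\le1/U$. This is the Gaussian-domination bound of Kubo and Kishi [11], now for arbitrary time-reversal-symmetric SOC.

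## V. Conclusions

We have obtained the strong-coupling spin susceptibility of attractive lattice fermions with SOC, with a rigorous error bound uniform in the volume. The suppression found in Ref. [6] survives all fluctuations of the pairs, and it leaves a remainder of order $\lambda^2/U^3$. Mean-field theory gives the correct power of $U$ but not the correct coefficient. The exact coefficient is the pair correlator $\langle\Pi_b\rangle$, which on uniform lattices is set by the ground-state energy of hard-core bosons.

The theorem concerns the zero-field linear response of a lattice model. It does not cover the continuum gas or the unitary regime. We have not optimized the exponent $1/3$ or computed the constants. When the density of pairs or holes falls below the order of $(t/U)^{1/3}$, Eq. (22) gives only an upper bound. An error estimate proportional to the density would be the natural next step toward the dilute molecular gas.
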